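\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\IndSub}{\#\textnormal{\textsc{IndSub}}}
\newcommand{\cpIndSub}{\#\textnormal{\textsc{cp-IndSub}}}
\newcommand{\Wone}{\ensuremath{\#\mathsf{W}[1]}}

\title{Counting Edge-Monotone Parameters on Small Subgraphs:\\ Sharp Thresholds for the Codomain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph parameter $\Phi$, the problem $\IndSub(\Phi)$ asks for the sum of $\Phi$ over all $k$-vertex induced subgraphs of a given graph. D\"oring, Marx, and Wellnitz proved it \Wone-hard for every nontrivial edge-monotone $\Phi$ whose codomain is finite, or consists of the integers from $0$ to $(1-\varepsilon)\sqrt{k}$. Curticapean and Neuen extended this to $o(k)$ distinct values. For larger codomains, D\"oring, Marx, and Wellnitz suggested that the easy cases may be exactly the linear combinations of subgraph counts of bounded vertex cover number. We determine where each of these two statements stops being true.
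\begin{enumerate}
\item Hardness holds for every nontrivial edge-monotone $\Phi$ that takes $k-\omega(1)$ distinct values on $k$-vertex graphs. The values may be arbitrary rational numbers. No constant can replace the term $\omega(1)$.
\item The suggested dichotomy holds for all edge-monotone $\Phi$ with values in $\{0,\dots,O(k)\}$.
\item It fails for values in $\{0,\dots,kM(k)\}$, for every computable $M(k)\to\infty$.
\end{enumerate}
All three results also hold for the colored version of the problem.
\end{abstract}

\section{Introduction}

Many statistics of a network are obtained by evaluating a function on every small piece of the network and adding up the results. Counting copies of a pattern is of this kind, and so is computing the average number of components among $k$ random vertices. For a \emph{graph parameter} $\Phi$, that is, an isomorphism-invariant function from graphs to $\Q$, the problem $\IndSub(\Phi)$ receives a graph $G$ and a parameter $k$ and asks for
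\[
  \sum_{X\in\binom{V(G)}{k}}\Phi(G[X]).
\]
In the colored version $\cpIndSub(\Phi)$, the input also contains a homomorphism from $G$ to a $k$-vertex graph, and $X$ must contain one vertex from each of the $k$ preimages. We wish to know for which $\Phi$ these problems are fixed-parameter tractable (FPT) and for which they are \Wone-hard. All graph parameters in this paper are computable.

A parameter is \emph{edge-monotone} if deleting an edge never decreases it. It is \emph{nontrivial on $k$} if it is not constant on $k$-vertex graphs, and \emph{nontrivial} if this happens for infinitely many $k$. D\"oring, Marx, and Wellnitz~\cite{DMW25} proved that both problems are \Wone-hard for every nontrivial edge-monotone $\Phi$ with finite codomain, and also when the values on $k$-vertex graphs lie in $\{0,\dots,\lfloor(1-\varepsilon)\sqrt k\rfloor\}$. They observed that some restriction is needed, because the number of isolated vertices gives an easy problem.

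There are two natural ways to measure a codomain: by the number of values, or by the size of the values when these are integers. We find a sharp threshold for each.

\paragraph{Few Values.}
Let $c_\Phi(k)$ be the number of distinct values of $\Phi$ on $k$-vertex graphs. Curticapean and Neuen~\cite{CN25} proved hardness for $c_\Phi(k)=o(k)$. Our first result gives the optimal condition.

\begin{mtheorem}\label{main:values}
\leavevmode
\begin{itemize}
\item Let $\Phi$ be an edge-monotone graph parameter. If $k-c_\Phi(k)$ is unbounded from above over those $k$ on which $\Phi$ is nontrivial, then $\IndSub(\Phi)$ and $\cpIndSub(\Phi)$ are \Wone-hard.
\item For every integer $a\ge1$, there is an edge-monotone $\Phi$ with $c_\Phi(k)=k-a+1$ for all $k\ge a+2$ for which both problems are FPT.
\end{itemize}
\end{mtheorem}

The values of $\Phi$ may change with $k$, and there is no bound on their numerators or denominators.

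\paragraph{Small Integer Values.}
On $k$-vertex graphs, $\Phi$ is a unique linear combination of the counts of $k$-vertex subgraphs. Call the graphs with a nonzero coefficient \emph{nonvanishing}, and let $\tau_\Phi(k)$ be the largest vertex cover number among them. It is shown in~\cite{DMW25} that both problems are FPT if $\tau_\Phi$ is bounded, and this condition is proposed there as a candidate for a dichotomy covering all edge-monotone parameters. We prove that dichotomy for every codomain of linear size.

\begin{mtheorem}\label{main:range}
Let $\Phi$ be an edge-monotone graph parameter whose values on $k$-vertex graphs lie in $\{0,\dots,kM(k)\}$, where $M(k)$ is a positive integer.
\begin{itemize}
\item Suppose that $M$ is bounded. Then $\IndSub(\Phi)$ and $\cpIndSub(\Phi)$ are FPT if $\tau_\Phi$ is bounded, and \Wone-hard otherwise.
\item More generally, both problems are \Wone-hard if there is a sequence of values of $k$ along which $\tau_\Phi(k)\to\infty$ and $\log M(k)=o(\tau_\Phi(k)\log\tau_\Phi(k))$.
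\end{itemize}
\end{mtheorem}

Neither hypothesis on $M$ can be weakened.

\begin{mtheorem}\label{main:example}
For every computable function $M$ with positive integer values and $M(k)\to\infty$, there is an edge-monotone graph parameter $\Phi$ with values in $\{0,\dots,kM(k)\}$ such that $\tau_\Phi(k)\to\infty$ and both problems are FPT. Moreover, the values of $\Phi$ are at most $k\cdot\tau_\Phi(k)^{O(\tau_\Phi(k))}$.
\end{mtheorem}

\paragraph{What Remains Open.}
Our theorems concern \Wone-hardness. For a fixed finite codomain, \cite{DMW25} also excludes running time $|V(G)|^{o(k)}$ under the Exponential-Time Hypothesis (ETH), and we do not extend that bound. The examples in Main Theorem~\ref{main:values} have exponent at most $a+O(1)$, so the best conceivable lower bound on the exponent is $\Omega(k-c_\Phi(k))$. We neither prove nor refute such a bound.

\subsection{Prior Work}

The following results are closest to ours.
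\begin{enumerate}[(a)]
\item Jerrum and Meeks~\cite{JM15} introduced $\IndSub(\Phi)$ for graph properties. Curticapean, Dell, and Marx~\cite{CDM17} showed that it is always FPT or \Wone-hard. Their criterion is stated in terms of coefficients of homomorphism counts, which are difficult to determine from $\Phi$.
\item D\"orfler, Roth, Schmitt, and Wellnitz~\cite{DRSW22} derived hardness from nonvanishing graphs of large treewidth. All our hardness results use their reduction.
\item D\"oring, Marx, and Wellnitz proved hardness for edge-monotone properties~\cite{DMW24}, and then for the edge-monotone parameters described above~\cite{DMW25}.
\item Curticapean and Neuen~\cite{CN25} treated $\Phi$ as a multilinear polynomial, as we do. They independently obtained the tight ETH bound for edge-monotone properties. To handle $c$ values, they compose $\Phi$ with a univariate polynomial. This loses a factor of about $c$ in the degree, which is why their result needs $c=o(k)$.
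\item Curticapean, D\"oring, and Neuen~\cite{CDN25} found nontrivial tractable properties and conjectured the vertex cover criterion for properties. They also pointed out that partial determinants violate it for general linear combinations of subgraph counts. Main Theorem~\ref{main:example} builds on this observation.
\end{enumerate}

\subsection{Technical Overview}

Both hardness proofs assume that all nonvanishing graphs have treewidth at most a constant $t$, and conclude that the codomain is large.

\paragraph{Large Matchings Force Many Values.}
From a nonvanishing graph with a matching of size $\mu$, we obtain a restriction of $\Phi$ to $O(\mu)$ vertices with $\mu^{\Omega(\mu)}$ monomials. A polynomial of low degree with small integer values cannot have that many. If $\Phi$ has few values of unknown size, we first replace them by small integers, keeping only those linear relations that come from small graphs of large treewidth. These relations still keep the degree low. It follows that the restriction has $\omega(\mu)$ values (Section~\ref{sec:matchings}).

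\paragraph{One Value per Vertex.}
For Main Theorem~\ref{main:values}, we make the vertices universal one at a time and stop at a point after which new values appear slowly. By the previous step, the remaining function has bounded vertex cover number. We then follow two chains of graphs, along each of which $\Phi$ is a polynomial of bounded degree. All but boundedly many vertices contribute a new value (Section~\ref{sec:values}).

\paragraph{A Small Jump.}
For Main Theorem~\ref{main:range}, we take $\mu$ as large as possible. Then the edges away from the $O(\mu)$ relevant vertices may be chosen freely. We choose them to form a circulant graph on which those vertices have only a small effect on $\Phi$. This removes the factor $k$ from the size of the values (Section~\ref{sec:range}).

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are simple, and a graph on a fixed vertex set $V$ is identified with its set of edges. For $A\subseteq V$, let $S_A$ consist of all edges that meet $A$. We write $S_j$ for any such graph with $|A|=j$. The graphs $K_j\vee G$ and $\IS_j+G$ arise from $G$ by adding $j$ universal and $j$ isolated vertices, respectively.

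Throughout, $t\ge1$ is an integer and $q=t+1$. An $n$-vertex graph of treewidth at most $t$ has at most $tn$ edges, is $q$-colorable, and has no $K_{q,q}$ minor. A graph with matching number $\mu$ has vertex cover number between $\mu$ and $2\mu$. Logarithms are binary.

\paragraph{Set Functions.}
A function $P$ on the subsets of a finite set $Z$ has a unique expansion $P(A)=\sum_{B\subseteq A}\alpha_P(B)$, which is a multilinear polynomial in the indicator variables of $A$. Suppose that it has degree at most $d$.
\begin{enumerate}[(P1)]
\item If $P(A)$ depends only on $|A|$, then it is a polynomial of degree at most $d$ in $|A|$.
\item If $P$ is constant on the sets of size at least $|Z|-d$, then it is constant.
\end{enumerate}
For (P1), group the sets $B$ by size. For (P2), note that $A\mapsto P(Z\setminus A)$ has degree at most $d$, so it is determined by its values on sets of size at most $d$.

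\paragraph{Nonvanishing Graphs.}
Let $f$ be a rational-valued function on the graphs on $V$. It is \emph{invariant} if it is unchanged by permutations of $V$, and \emph{increasing} if $f(G)\le f(G')$ for $G\subseteq G'$. We work with increasing functions and apply the results to $-\Phi$. For disjoint edge sets $F$ and $G$, put
\begin{equation}\label{eq:derivative}
 \partial_Ff(G)=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}f(G\cup F')=\sum_{G'\subseteq G}\alpha_f(F\cup G').
\end{equation}
A graph $H$ is \emph{nonvanishing} if $\alpha_f(H)\neq0$. Up to sign, $\alpha_f(H)=\partial_Hf(\varnothing)$ is the alternating enumerator of~\cite{DRSW22,DMW25}. Let $\tw(f)$ and $\tau(f)$ be the largest treewidth and the largest vertex cover number of a nonvanishing graph, both $0$ if $f=0$. We use two observations.
\begin{enumerate}[(N1)]
\item Suppose that we fix some edges to be present or absent, or that we complement the argument of $f$. Then every nonvanishing graph of the new function is a subgraph of a nonvanishing graph of $f$. In particular, $\tw$ and $\tau$ do not increase.
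\item If $H\supseteq F$ is nonvanishing, then $\partial_Ff(G)\ne0$ for some $G\subseteq H\setminus F$. If no nonvanishing graph contains $F$, then $\partial_Ff$ is identically zero.
\end{enumerate}
The first follows by substituting into the polynomial, and the second from~\eqref{eq:derivative}.

\paragraph{Complexity.}
We need only the following known results.

\begin{fact}\label{fact:known}
Let $\Phi$ be a computable graph parameter.
\begin{enumerate}[(a)]
\item There is a parameterized Turing reduction from $\cpIndSub(\Phi)$ to $\IndSub(\Phi)$.
\item If $\tau_\Phi$ is bounded, then both problems are FPT.
\item If the nonvanishing graphs of $\Phi$ have unbounded treewidth, then both problems are \Wone-hard.
\end{enumerate}
\end{fact}

Parts (a) and (b) are in~\cite[Sections 3 and 5]{DMW25}. For (c), \cite[Section 3]{DMW25}, following~\cite{DRSW22}, reduces counting color-prescribed homomorphisms from nonvanishing graphs to $\cpIndSub(\Phi)$. That counting problem is \Wone-hard on every recursively enumerable class of unbounded treewidth~\cite{DJ04,CM14}.

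\section{Large Matchings Force Many Values}\label{sec:matchings}

This section shows that a nonvanishing graph with a large matching forces a superlinear number of values. We begin by finding a restriction with many nonvanishing graphs.

\begin{lemma}\label{lem:twins}
Let $f$ be invariant with $\tw(f)\le t$, and let $H$ be a nonvanishing graph with matching number $\mu\ge1$. Then there are sets $D\subseteq U\subseteq V$, a graph $F$ on $U$, and a graph $G_0$ on $V$ such that
\begin{enumerate}[(1)]
\item $2\mu\le|U|\le3\mu$, the graph $F$ has a matching of size $\mu$, and $|D|\ge\mu/q^2$;
\item the $|D|!$ images of $F$ under permutations of $D$ are distinct;
\item every edge of $G_0$ joins $U\setminus D$ to $V\setminus U$, and $\partial_Ff(G_0)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a maximum matching of $H$. Each of its edges has an end with at most one unmatched neighbor, since otherwise there is an augmenting path of length three. Choose one such end from each edge. Let $U$ consist of the matched vertices and the unmatched neighbors of the chosen ends, and put $F=H[U]$.

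As $H$ is $q$-colorable, some $\mu/q$ or more of the chosen ends form an independent set. No $q$ of these have the same neighborhood, because together with their matching partners they would span a $K_{q,q}$. Keep one vertex for each neighborhood that occurs, and call the resulting set $D$. This gives (1). The neighborhoods of the vertices of $D$ are distinct subsets of $U\setminus D$, which gives (2).

By (N2), there is a $G_0\subseteq H\setminus F$ with $\partial_Ff(G_0)\ne0$. The set $U$ covers all edges of $H$, and all edges of $H$ at $D$ lie in $F$. This gives (3).
\end{proof}

By (3), the function $Y\mapsto f(G_0\cup Y)$ on the graphs on $U$ is unchanged by permutations of $D$. Hence all $|D|!$ images of $F$ are nonvanishing for it. We compare this with a standard consequence of the granularity of Fourier coefficients; see~\cite{OD14}.

\begin{lemma}\label{lem:sparse}
Let $g$ be an integer-valued function with $|g|\le N$ whose nonvanishing graphs have at most $\Delta$ edges. Then $g$ has at most $8^\Delta N^2$ nonvanishing graphs.
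\end{lemma}

\begin{proof}
We may assume that $\Delta$ is an integer. Substitute $x_e=(1-y_e)/2$ into the polynomial of $g$. The new coefficients are integer multiples of $2^{-\Delta}$. By Parseval's identity their squares sum to at most $N^2$, so at most $4^\Delta N^2$ of them are nonzero. Every inclusion-maximal nonvanishing graph retains a nonzero coefficient, and it has at most $2^\Delta$ subgraphs.
\end{proof}

To bound the number of edges, it suffices to exclude \emph{small} subgraphs of large treewidth. The next lemma is a weak relative of a theorem of Kostochka and Pyber~\cite{KP88}. We include the ball-growing proof.

\begin{lemma}\label{lem:small}
Let $\lambda>1$. A graph with $n\ge1$ vertices and at least $2q(4\lambda)^{2q}n$ edges has a subgraph of treewidth greater than $t$ with at most $q^2\log_\lambda n$ edges.
\end{lemma}

\begin{proof}
A graph with at least $\delta$ times as many edges as vertices has a subgraph of minimum degree at least $\delta$. We may therefore start from a bipartite subgraph of minimum degree at least $q(4\lambda)^{2q}$. Fix its two sides and perform the following round $2q$ times.

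Let the current graph have minimum degree at least $\delta\ge4\lambda q$. Choose a vertex $v$, and let $L_i$ and $B_i$ be the sets of vertices at distance exactly $i$ and at most $i$ from $v$. Let $r$ be least with $|B_{r+1}|\le\lambda|B_r|$, so that $r\le\log_\lambda n$. The set $B_{r+1}$ spans at least $\delta|B_r|/2\ge\delta|B_{r+1}|/(2\lambda)$ edges, each between consecutive layers. Thus for some $i\le r$, the set $L_i\cup L_{i+1}$ spans at least $\delta/(4\lambda)$ times as many edges as it has vertices. Pass to a subgraph on this set of minimum degree at least $\delta/(4\lambda)\ge2$. It is not contained in a star, so $i\ge1$. Every vertex on one side of the new graph is joined to $v$ by a path of length $i$ whose other vertices were discarded in this round.

Some side has this property in at least $q$ rounds. The final graph has minimum degree at least $q$, so it has $q$ vertices on that side. In each of $q$ such rounds, take paths from $v$ to these $q$ vertices. Without their last vertices, the paths of one round form a connected set, and the sets of different rounds are disjoint. The union of the $q^2$ paths therefore has a $K_{q,q}$ minor.
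\end{proof}

\begin{theorem}\label{thm:many}
For all $t,K\ge1$, there is a $\mu_0=\mu_0(t,K)$ with the following property. Let $f$ be increasing and invariant with $\tw(f)\le t$, and suppose that some nonvanishing graph has matching number $\mu\ge\mu_0$. Then for some $u$ with $2\mu\le u\le|V|$, the function $f$ takes more than $Ku$ values in the interval $[f(S_0),f(S_u)]$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:twins} and put $u=|U|$. Define $g(Y)=f(G_0\cup Y)$ for graphs $Y$ on $U$. Since $G_0\cup Y\subseteq S_U$, all values of $g$ lie in the stated interval. Let $c$ be their number. For $y\in\Q^c$, let $g_y$ be the function obtained by replacing the $i$-th value of $g$ by $y_i$, for each $i$. Every $g_y$ is unchanged by permutations of $D$.

Put $\lambda=(\log u)^{1/(4q)}$ and
\[
 \Delta=2q(4\lambda)^{2q}u=O_t\bigl(u\sqrt{\log u}\bigr),\qquad
 s=q^2\log_\lambda u=O_t\Bigl(\frac{\log u}{\log\log u}\Bigr).
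\]
Consider the homogeneous linear equations $\partial_{F'}g_y(Y)=0$ in the unknown $y$. Here $F'$ ranges over the graphs on $U$ with at most $s$ edges and treewidth greater than $t$, and $Y$ ranges over the graphs on $U$ that share no edge with $F'$. Each equation has integer coefficients whose absolute values sum to at most $2^s$. Hence every minor of the system has absolute value at most $2^{sc}$. By Cramer's rule, the solution space has a basis of integer vectors whose entries obey the same bound.

By (N1) and (N2), the vector of values of $g$ is a solution. The linear form $y\mapsto\alpha_{g_y}(F)$ is nonzero on this solution, so it is nonzero on some basis vector $y$. The function $g_y$ then has at least $|D|!$ nonvanishing graphs. By (N2), none of its nonvanishing graphs contains one of the graphs $F'$. By Lemma~\ref{lem:small}, they all have fewer than $\Delta$ edges. Lemma~\ref{lem:sparse} gives
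\[
 \log(|D|!)\le3\Delta+2sc.
\]
As $|D|\ge u/(3q^2)$, the left side is $\Omega_t(u\log u)$. Therefore $c=\Omega_t(u\log\log u)$, which exceeds $Ku$ once $\mu$ is large enough.
\end{proof}

\section{Hardness for Edge-Monotone Parameters with Few Values}\label{sec:values}

In this section we prove Main Theorem~\ref{main:values}. The aim is to show that a nonconstant increasing invariant function of bounded treewidth takes $k-O(1)$ values.

\subsection{Making Vertices Universal}

Even if $\tau(f)=1$, the value $f(S_j)$ need not be a polynomial of low degree in $j$, since the center of a star can detect its own degree. The next lemma removes this effect by averaging with signed weights. For $Z\subseteq V$, a \emph{$w$-perturbation of $Z$} is a set of edges between $Z$ and $V\setminus Z$ in which every vertex of $Z$ has degree at most $w$.

\begin{lemma}\label{lem:interp}
Suppose that every nonvanishing graph of $f$ has at most $d$ vertices of degree greater than $w$. Let $Z$ be a clique in a graph $G$ on $V$. Then there are rational weights $\omega(Y)$ on the $w$-perturbations $Y$ of $Z$, with sum $1$, such that
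\[
 P(A)=\sum_Y\omega(Y)\,f(G\cup Y\cup S_A)\qquad(A\subseteq Z)
\]
has degree at most $d$.
\end{lemma}

\begin{proof}
By downward induction on the size, choose weights $\sigma(T)$ for the sets $T\subseteq V\setminus Z$ of size at most $w$ so that $\sum_{T\supseteq T_0}\sigma(T)=1$ for every such set $T_0$. For $|T_0|>w$ the sum is empty. Put $\omega(Y)=\prod_{z\in Z}\sigma(N_Y(z))$. The case $T_0=\varnothing$ shows that these weights sum to $1$.

Consider the contribution of a nonvanishing graph $H$ to $P(A)$. It is zero if some edge of $H\setminus G$ misses $Z$. Otherwise, $H\subseteq G\cup Y\cup S_A$ holds exactly when $N_{H\setminus G}(z)\subseteq N_Y(z)$ for all $z\in Z\setminus A$. The sum over $Y$ factors over the vertices of $Z$. Thus $H$ contributes $\alpha_f(H)$ if $A$ contains every $z\in Z$ with $|N_{H\setminus G}(z)|>w$, and $0$ otherwise. This is a monomial of degree at most $d$.
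\end{proof}

Suppose that $\tau(f)\le\tau$. Then the hypothesis holds with $w=d=\tau$, since a vertex outside a cover has all its neighbors in the cover. If also $\tw(f)\le t$, it holds with $w=2t$ and $d=2\tau$. Indeed, if $y$ vertices outside the cover have degree greater than $2t$, then $2ty\le t(\tau+y)$, so $y\le\tau$.

\subsection{The Case of Bounded Vertex Cover Number}

\begin{lemma}\label{lem:bounded}
Let $f$ be a nonconstant increasing invariant function on $n$ vertices with $\tau(f)\le\tau$. Then $f$ takes at least $n-2(\tau+1)^4$ values.
\end{lemma}

\begin{proof}
Note that $\tau\ge1$. Put $b=(\tau+1)^2$; we may assume $n\ge b$. Call $i\in\{0,\dots,n-b\}$ \emph{active} if
\[
 f\bigl(K_i\vee(\IS_{n-i-b}+K_b)\bigr)>f(S_i).
\]
Let $j$ be the least active index, or $j=n-b+1$ if there is none. We count the values below $f(S_j)$ and the remaining values separately.

\medskip\noindent\emph{Claim 1. At least $j-\tau$ values are smaller than $f(S_j)$.}

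We may assume $j>\tau$. Let $i\ge0$ with $i+\tau+1<j$. Take a set $Z$ of $\tau+1$ non-universal vertices of $S_i$, and let $G$ be $S_i$ together with a clique on $Z$. Apply Lemma~\ref{lem:interp} with $w=d=\tau$. Each graph $G\cup Y\cup S_A$ consists of a copy of $S_{i+|A|}$ and further edges on at most $b$ vertices. Since $i+|A|$ is not active, $P(A)=f(S_{i+|A|})$. By (P1), the $(\tau+1)$-st finite difference of the sequence $f(S_0),f(S_1),\dots$ vanishes at $i$.

Hence $f(S_i)$ is a polynomial in $i$ of degree at most $\tau$ for $0\le i<j$. To see that it is not constant, let $H$ be an inclusion-minimal nonempty nonvanishing graph. Then $f(H)\neq f(\varnothing)$, and $H$ lies in a copy of $S_\tau$, so $f(S_\tau)>f(S_0)$. The first difference of the polynomial thus has at most $\tau-1$ roots, and at least $j-\tau$ of the $j-1$ increments are positive. This proves the claim.

\medskip
If no index is active, Claim~1 proves the lemma. Otherwise, put $n'=n-j$ and $\ell_0=2\tau b$, and define $f'(G)=f(K_j\vee G)$ for graphs $G$ on $\{1,\dots,n'\}$.

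\medskip\noindent\emph{Claim 2. The function $f'$ takes at least $n'-(\tau+1)\ell_0$ values.}

We may assume $n'\ge(\tau+1)\ell_0$. Let $B_\ell$ consist of the edges $xy$ with $1\le x<y\le\ell$ and $y-x<b$. We first show that $f'(B_\ell)$ is a polynomial in $\ell$ of degree at most $\tau$ for $\ell_0\le\ell\le n'$.

Let $H\subseteq B_{n'}$ be nonvanishing, and form the union of the real intervals $[x,y]$ over its edges $xy$. Each interval contains a vertex of a minimum vertex cover. So the union has $p\le\tau$ components and contains $m\le\tau(2b-1)\le\ell_0$ integers. Translating the components by integers, while keeping them disjoint and in the same order, gives an isomorphic graph and hence the same coefficient. These translations partition the nonvanishing subgraphs of $B_{n'}$ into classes. For $\ell\ge\ell_0$, exactly $\binom{\ell-m+p}{p}$ members of the class of $H$ lie in $B_\ell$. Summing over the classes gives the required polynomial.

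Suppose that this polynomial is constant. Split $\{1,\dots,(\tau+1)\ell_0\}$ into $\tau+1$ intervals of length $\ell_0$. For a set $A$ of these intervals, place a translate of $B_{\ell_0}$ on each member of $A$, and let $Q(A)$ be the value of $f'$ on the resulting graph. A nonvanishing graph has edges in at most $\tau$ of the intervals, so $Q$ has degree at most $\tau$. For nonempty $A$ we have
\[
 f'(B_{\ell_0})\le Q(A)\le f'(B_{(\tau+1)\ell_0})=f'(B_{\ell_0}).
\]
By (P2), $Q$ is constant, and so $f'(B_{\ell_0})=f'(\varnothing)$. This is impossible because $B_{\ell_0}$ contains $K_b$ and $j$ is active.

Hence at most $\tau-1$ of the $n'-\ell_0$ increments of the polynomial are zero. This proves the claim.

\medskip
All values of $f'$ are at least $f(S_j)$. The two claims together give at least $n-\tau-2\tau(\tau+1)^3\ge n-2(\tau+1)^4$ values.
\end{proof}

\subsection{Reduction to Bounded Vertex Cover Number}

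We will reach the setting of Lemma~\ref{lem:bounded} by making some vertices universal. For this, the function must remain nonconstant. Let $f^*(G)=-f(\overline G)$. If $f$ is increasing and invariant, then so is $f^*$. The two functions have the same number of values, and by (N1) they have the same $\tw$ and $\tau$.

\begin{lemma}\label{lem:saturation}
Let $f$ be a nonconstant increasing invariant function on $k$ vertices. Put $j_0=\lfloor k/(10t)\rfloor$, and suppose that $\tw(f)\le t$ and $\tau(f)\le j_0$. Then $f(S_{j_0})<f(K_k)$ or $f^*(S_{j_0})<f^*(K_k)$.
\end{lemma}

\begin{proof}
Otherwise $f$ equals $f(K_k)$ on every graph with at least $j_0$ universal vertices, and $f(\varnothing)$ on every graph with at least $j_0$ isolated vertices. Let $G$ consist of a clique on a set $Z$ of $3j_0$ vertices. Apply Lemma~\ref{lem:interp} with $w=2t$ and $d=2j_0$.

For $|A|\ge j_0$ we have $P(A)=f(K_k)$, so (P2) gives $P(\varnothing)=f(K_k)$. However, each graph $G\cup Y$ has at most $3j_0(2t+1)\le k-j_0$ non-isolated vertices. Thus $P(\varnothing)=f(\varnothing)$, and $f$ is constant.
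\end{proof}

\begin{theorem}\label{thm:values}
For every $t$, there is a constant $C_t$ such that every nonconstant increasing invariant function $f$ on $k$ vertices with $\tw(f)\le t$ takes at least $k-C_t$ values.
\end{theorem}

\begin{proof}
Put $K=20t$ and $\mu_0=\mu_0(t,K+1)$. We may assume that $k$ is large in terms of $t$ and that $f$ takes at most $k$ values. By Theorem~\ref{thm:many}, the matching number $\mu$ of any nonvanishing graph satisfies $\mu<\mu_0$ or $2K\mu<k$. Hence
\[
 \tau(f)\le\max(2\mu_0,k/K)\le j_0=\lfloor k/(10t)\rfloor.
\]
By Lemma~\ref{lem:saturation}, we may assume $f(S_{j_0})<f(K_k)$, after replacing $f$ by $f^*$ if necessary.

Let $\rho(i)$ be the number of values of $f$ that are smaller than $f(S_i)$. As in Riesz's rising sun lemma, choose $j\in\{0,\dots,k\}$ to maximize $\rho(j)-Kj$. Since $\rho(0)=0$, we have $Kj\le\rho(j)\le k$. In particular $j\le j_0$, so the function $f'(G)=f(K_j\vee G)$ on $k-j$ vertices is nonconstant.

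For $1\le u\le k-j$, the number of values of $f'$ in $[f'(S_0),f'(S_u)]$ is at most
\[
 \rho(j+u)-\rho(j)+1\le Ku+1\le(K+1)u.
\]
Theorem~\ref{thm:many} now gives $\tau(f')\le2\mu_0$. By Lemma~\ref{lem:bounded}, the function $f'$ takes at least $k-j-2(2\mu_0+1)^4$ values, all of which are at least $f(S_j)$. Adding the $\rho(j)\ge j$ smaller values of $f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:values}]
Suppose that the nonvanishing graphs of $\Phi$ have treewidth at most $t$. Applying Theorem~\ref{thm:values} to $-\Phi$ gives $k-c_\Phi(k)\le C_t$ for every $k$ on which $\Phi$ is nontrivial, contrary to the hypothesis. So the treewidth is unbounded, and Fact~\ref{fact:known}(c) proves the first part.

For the second part, let $\Phi(G)=\binom{i(G)}{a}$, where $i(G)$ is the number of isolated vertices. This parameter is edge-monotone. On $k$-vertex graphs, $i(G)$ takes the values $0,1,\dots,k-2$ and $k$, so $c_\Phi(k)=k-a+1$ for $k\ge a+2$. On an $n$-vertex input graph, the required sum is
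\[
 \sum_I\binom{n-|N[I]|}{k-a},
\]
where $I$ ranges over the independent sets of size $a$ and $N[I]$ is the closed neighborhood of $I$. This takes time $n^{a+O(1)}$ to compute. Fact~\ref{fact:known}(a) covers the colored problem.
\end{proof}

\section{The Dichotomy for Codomains of Linear Size}\label{sec:range}

We now prove Main Theorems~\ref{main:range} and~\ref{main:example}. Applied directly to a function with values up to $Mk$, Lemma~\ref{lem:sparse} gives a bound that depends on $k$. We first show how to remove this dependence.

\subsection{Finding a Small Jump}

A \emph{circulant} is a graph on $\Z_n$ that is invariant under translations. The next lemma uses orbit counting in the manner of~\cite{RV76,DRSW22}.

\begin{lemma}\label{lem:congruence}
Let $f$ be an integer-valued invariant function on $n$ vertices with $\tau(f)\le\tau$, where $\tau\ge1$. Put $L=\operatorname{lcm}(1,\dots,2\tau)$. Then the values of $f$ on any two circulants differ by an integer multiple of $n/L$.
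\end{lemma}

\begin{proof}
For a circulant $R$, the difference $f(R)-f(\varnothing)$ is the sum of the integers $\alpha_f(H)$ over the nonempty graphs $H\subseteq R$. Group them into orbits under translations. Let $H$ be nonvanishing with stabilizer $\Gamma\le\Z_n$, and let $xy$ be an edge of $H$. For every $g\in\Gamma$, a minimum vertex cover contains $x+g$ or $y+g$. Hence $|\Gamma|\le2\tau$, and the orbit size $n/|\Gamma|$ is an integer multiple of $n/L$.
\end{proof}

\begin{lemma}\label{lem:jump}
There is an absolute constant $\kappa$ with the following property. Let $M,\tau\ge1$ be integers. Let $f$ be an increasing invariant function on $k$ vertices with values in $\{0,\dots,Mk\}$ and with $\tau(f)\le\tau$. Then for every $u\le\min(3\tau,k)$, there is a graph $R$ on $k-u$ vertices with
\[
 f(K_u\vee R)-f(\IS_u+R)\le(2^\tau M)^\kappa.
\]
\end{lemma}

\begin{proof}
Take $L$ from Lemma~\ref{lem:congruence} and put
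\[
 m=(2LM+1)\tau,\qquad B=4(m+1)LM,\qquad \Delta=4m^2B(4mB+2m+1).
\]
Note that $u\le m$. By Chebyshev's estimate $L=2^{O(\tau)}$, so all these numbers are $(2^\tau M)^{O(1)}$. If $k<m(\Delta+1)^2$, then any $R$ will do, because the difference is at most $Mk$. We may therefore assume $k\ge m(\Delta+1)^2\ge2m$.

\medskip\noindent\emph{Step 1: a circulant that is insensitive to added edges.}
For distinct $v,v'\in\Z_n$, regard $v-v'$ and $v'-v$ as integers in $\{1,\dots,n-1\}$, and call them the \emph{distances} of the pair. For a finite set $E$ of integers and an integer $r\ge0$, let $C_n(E,r)$ be the circulant consisting of the pairs with a distance that differs by at most $r$ from an element of $E$. For $0\le i\le m$, put
\[
 x_i=f\bigl(K_i\vee C_{k-i}(E,r)\bigr),\qquad y_i=f\bigl(\IS_i+C_{k-i}(E,r)\bigr).
\]
Start with $(E,r)=(\varnothing,0)$. As long as there is a set $E'$ of size at most $2m^2$ such that passing to $(E\cup E',r+2m)$ changes one of these $2(m+1)$ numbers, make this replacement. None of the numbers ever decreases. By Lemma~\ref{lem:congruence}, each increase is at least $k/(2L)$, so each number increases at most $2LM$ times. The process therefore stops after at most $B$ replacements.

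Fix the final pair $(E,r)$ and let $G=C_k(E,r+m)$. This graph has maximum degree at most $\Delta$. If we delete a set $A$ of $i\le m$ vertices and renumber the others in cyclic order, then every distance changes by at most $m$. Hence
\[
 C_{k-i}(E,r)\subseteq G-A\subseteq C_{k-i}(E,r+2m).
\]
If we also add at most $2m^2$ edges, the graph stays inside $C_{k-i}(E\cup E',r+2m)$, where $E'$ contains one distance of each added edge. Since the process has stopped, we obtain the following.
\begin{enumerate}[(i)]
\item Making $A$ universal in $G$ and adding at most $2m^2$ other edges gives the value $x_{|A|}$.
\item Deleting all edges of $G$ at $A$ gives the value $y_{|A|}$.
\end{enumerate}

\noindent\emph{Step 2: both $x_i$ and $y_i$ are polynomials in $i$ of degree at most $\tau$.}
Add to $G$ a clique on any set $Z$ of $m$ vertices, and apply Lemma~\ref{lem:interp} with $w=d=\tau$. The clique and a perturbation together have at most $\binom m2+m\tau\le2m^2$ edges. So (i) gives $P(A)=x_{|A|}$, and (P1) applies.

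Since $k\ge m(\Delta+1)^2$, we can greedily choose a set $Z'$ of $m$ vertices with pairwise disjoint closed neighborhoods in $G$. A nonvanishing graph $H\subseteq G$ has edges at no more than $\tau$ vertices of $Z'$. It survives the deletion of the edges at $A\subseteq Z'$ exactly when $A$ avoids these vertices. By (ii), the function $A\mapsto y_{|A|}$ thus has degree at most $\tau$, and (P1) applies again.

\medskip\noindent\emph{Step 3: both polynomials are linear.}
The complete graph is a circulant. Hence Lemma~\ref{lem:congruence} shows that $(f(K_k)-x_i)/(k-i)$ is a multiple of $1/L$ in the interval $[0,2M]$. There are $2LM+1$ such multiples and $(2LM+1)\tau+1$ indices $i$. So one multiple $h$ occurs for at least $\tau+1$ indices. By Step~2,
\[
 x_i=f(K_k)-(k-i)h\qquad\text{for all }0\le i\le m.
\]
The same argument with the empty graph gives $y_i=f(\varnothing)+(k-i)h'$ for some $h'\in[0,2M]$. Since $x_0=y_0$, we conclude that $x_u-y_u=u(h+h')\le12\tau M$. Take $R=C_{k-u}(E,r)$.
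\end{proof}

\subsection{Hardness for Unbounded Vertex Cover Number}

\begin{theorem}\label{thm:range}
For every $t$, there are constants $\gamma_t>0$ and $\tau_t$ with the following property. Let $f$ be an increasing invariant function on $k$ vertices with values in $\{0,\dots,Mk\}$, where $M$ is a positive integer. If $\tw(f)\le t$ and $\tau=\tau(f)\ge\tau_t$, then $\log M\ge\gamma_t\,\tau\log\tau$.
\end{theorem}

\begin{proof}
Choose a nonvanishing graph whose matching number $\mu$ is as large as possible. Then $\tau/2\le\mu\le\tau$. Take $D$, $U$, $F$, and $G_0$ from Lemma~\ref{lem:twins}. Apply Lemma~\ref{lem:jump} with $u=|U|\le3\tau$, and place the resulting graph $R$ on $V\setminus U$.

A graph containing $F$ and an edge of $R$ has a matching of size $\mu+1$, so its coefficient is zero. By~\eqref{eq:derivative},
\[
 \partial_Ff(G_0\cup R)=\partial_Ff(G_0)\ne0.
\]
Define $g(Y)=f(G_0\cup R\cup Y)-f(\IS_u+R)$ for graphs $Y$ on $U$. This function is unchanged by permutations of $D$, and $F$ is nonvanishing for it. So it has at least $|D|!$ nonvanishing graphs. By (N1), each has at most $tu\le3t\tau$ edges. Since $f$ is increasing, the values of $g$ are integers between $0$ and $(2^\tau M)^\kappa$. Lemma~\ref{lem:sparse} gives
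\[
 \log(|D|!)\le9t\tau+2\kappa(\tau+\log M).
\]
As $|D|\ge\tau/(2q^2)$, the left side is $\Omega_t(\tau\log\tau)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:range}]
Assume the hypothesis of the second part. Applying Theorem~\ref{thm:range} to $kM(k)-\Phi$ along the given sequence shows that the nonvanishing graphs have unbounded treewidth. Hardness follows from Fact~\ref{fact:known}(c). If $M$ is bounded, then this hypothesis holds whenever $\tau_\Phi$ is unbounded. Together with Fact~\ref{fact:known}(b), this proves the first part.
\end{proof}

\subsection{The Dichotomy Fails for Superlinear Codomains}

Sums of principal minors are easy to compute although they involve large matchings; see~\cite{CDN25}. To turn them into a monotone parameter with small values, we evaluate determinants only on neighborhoods of one prescribed size.

\begin{proof}[Proof of Main Theorem~\ref{main:example}]
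Put $Q_d=2\,d!\,\bigl(\binom d2+1\bigr)$. Given $k$, let $d=d(k)$ be the largest even integer with $4\le d\le k-2$ and $Q_d\le M(k)$. If there is none, let $\Phi$ be zero on $k$-vertex graphs. Note that $d(k)$ is computable and tends to infinity.

For a graph $J$ on $d$ vertices with adjacency matrix $A_J$, put
\[
 \psi(J)=2\,d!\,|E(J)|+d!+\det A_J.
\]
Since $|\det A_J|\le d!$, the function $\psi$ is increasing and has values in $\{0,\dots,Q_d\}$. For a vertex $v$ of a $k$-vertex graph $G$, define
\[
 \varphi_v(G)=
 \begin{cases}
 0&\text{if }\deg v<d,\\
 \psi(G[N(v)])&\text{if }\deg v=d,\\
 Q_d&\text{if }\deg v>d,
 \end{cases}
 \qquad\text{and}\qquad
 \Phi(G)=kQ_d-\sum_v\varphi_v(G).
\]
Each $\varphi_v$ is increasing. Thus $\Phi$ is an edge-monotone graph parameter with values in $\{0,\dots,kQ_d\}$.

\medskip\noindent\emph{The vertex cover number.}
Let $H$ consist of all $k-1$ edges at a vertex $v$ and a perfect matching on a set $Y$ of $d$ other vertices. In any nonvanishing graph of $\varphi_{v'}$, the edges that miss $v'$ lie on at most $d$ vertices. For $v'\ne v$, the graph $H-v'$ has $k-1>d$ non-isolated vertices, so $H$ has coefficient zero in $\varphi_{v'}$.

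In $\varphi_v$, only the product of $\psi(G[Y])$ with the indicator of $N(v)=Y$ contributes to the coefficient of $H$. The full star at $v$ has coefficient $\pm1$ in this indicator. The matching has at least two edges and is the edge set of exactly one permutation in the expansion of the determinant, so it has coefficient $\pm1$ in $\psi$. Hence $H$ is nonvanishing. It follows that $\tau_\Phi(k)\ge d/2$, and therefore $Q_d\le\tau_\Phi(k)^{O(\tau_\Phi(k))}$.

\medskip\noindent\emph{The algorithm.}
Let $G$ be an input graph with $n$ vertices. It suffices to compute, for each vertex $v$, the sum of $\varphi_v(G[X])$ over the $k$-sets $X$ containing $v$. Let $J=G[N(v)]$ and $\delta=\deg v$. The sum is zero if $\delta<d$. Otherwise it equals
\[
 Q_d\sum_{i=d+1}^{k-1}\binom{\delta}{i}\binom{n-1-\delta}{k-1-i}
 +\binom{n-1-\delta}{k-1-d}\left(2\,d!\,|E(J)|\binom{\delta-2}{d-2}+d!\binom{\delta}{d}+p\right),
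\]
where $p$ is the sum of the principal $d\times d$ minors of $A_J$. This number is the coefficient of $z^d$ in $\det(I+zA_J)$, which can be found in polynomial time. So $\IndSub(\Phi)$ is FPT, and by Fact~\ref{fact:known}(a) so is $\cpIndSub(\Phi)$.
\end{proof}

\end{document}
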